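# Coupled Schrödinger systems solvable for all masses: the Bartsch–Jeanjean–Soave problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider attractive, mass-supercritical systems of $k$ Schrödinger equations in $\mathbb R^N$. For all $k\ge2$ and $N\ge1$, we determine exactly which exponents give a positive solution for all masses and all coefficients. For the two-component cubic system in $\mathbb R^3$, we find the exact set of couplings for which all masses are attained. This closes a gap in a theorem of Bartsch, Zhong and Zou and corrects it at one endpoint.

## 1. Introduction

Given $\mu_i>0$, $\beta_{ij}=\beta_{ji}>0$ and masses $a_i>0$, we seek $\lambda\in\mathbb R^k$ and $u=(u_1,\dots,u_k)$ such that

$$
\begin{cases}-\Delta u_i+\lambda_iu_i=\mu_iu_i^{p_i-1}+\sum_{j\ne i}\beta_{ij}r_{ij}u_i^{r_{ij}-1}u_j^{r_{ji}}\quad\text{in }\mathbb R^N,\\ 0<u_i\in H^1(\mathbb R^N),\qquad \int u_i^2=a_i .\end{cases}\tag{P}
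$$

Throughout, $k\ge2$, $r_{ij}>1$, and $p_i$ and $r_{ij}+r_{ji}$ lie in $(2+4/N,2^*)$. Here $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ otherwise. For $k=2$ we write $r_1=r_{12}$ and $r_2=r_{21}$. The model case is

$$
-\Delta u+\lambda_1u=\mu_1u^3+\beta uv^2,\qquad -\Delta v+\lambda_2v=\mu_2v^3+\beta u^2v\qquad\text{in }\mathbb R^3.\tag{1.1}
$$

Let $U$ be the positive radial $H^1$ solution of $-\Delta U+U=U^3$ in $\mathbb R^3$, and put

$$
\tau_0=\inf_{0\ne\phi\in D^{1,2}(\mathbb R^3)}\frac{\int|\nabla\phi|^2}{\int U^2\phi^2}\in(0,1).
$$

### Previous results

Bartsch, Jeanjean and Soave [2] solved (1.1) with prescribed masses for small and for large $\beta$; see [1] for general exponents. Their thresholds depend on the masses, and no single $\beta$ is covered for all masses. They asked for the sharp range [2, Remark 1.3(a),(d)]. The question of when all masses are attained is known as the *Bartsch–Jeanjean–Soave problem* [10, 12]. To our knowledge, the best results are the following.

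* Bartsch, Zhong and Zou [4, Theorem 2.1, Proposition 2.2] treat (1.1), say with $\mu_2\le\mu_1$. They state existence for all masses when $\beta\le\tau_0\mu_2$ or $\beta>\tau_0\mu_1$. They prove that some masses are omitted when $\mu_2\le\beta\le\tau_0\mu_1$.
* Jeanjean, Zhang and Zhong [12] treat (P) with $k=2$. They obtain existence for all masses and coefficients if $N\le2$ and $r_1,r_2\le2$, or if $N\in\{3,4\}$ and $r_1,r_2<2$.
* For $k\ge3$, solutions are known under conditions that tie the couplings to the masses [2, 14, 15].

### New results

Let $r_*=4$ if $N=1$, and $r_*=2$ if $N\ge2$. Define a directed graph on $\{1,\dots,k\}$ by

$$
j\to i\quad\Longleftrightarrow\quad r_{ij}<r_*,\ \text{ or }\ N=2\text{ and }r_{ij}=2 .
$$

**Theorem 1.** *Problem (P) has a solution for all positive $\mu_i,\beta_{ij},a_i$ if and only if $N\le4$ and*

$$
\text{whenever }r_{ij}\le r_*,\text{ there is a directed path from }i\text{ to }j.\tag{C}
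$$

*Otherwise, for every choice of masses there are coefficients for which (P) has no solution.*

For $k=2$ the criterion reads as follows.

| $N$ | (P) is always solvable if and only if |
|---|---|
| $1$ | $r_1,r_2<4$, or $r_1,r_2>4$ |
| $2$ | $r_1,r_2\le2$, or $r_1,r_2>2$ |
| $3$ | $r_1,r_2<2$, or $r_1,r_2>2$ |
| $4$ | $r_1,r_2<2$ |
| $\ge5$ | never |

Sufficiency is new outside the range of [12]. Necessity is new except for the exponents of (1.1), and it shows that the usual restriction $N\le4$ cannot be removed. For $k=3$ and $N\le4$, a graph consisting of the single cycle $1\to2\to3\to1$ gives a system that is always solvable, although none of its two-component subsystems is.

**Theorem 2.** *Let $\mu_1\ge\mu_2>0$ and $\beta>0$. System (1.1) has a positive solution for every pair of masses if and only if*

$$
\beta\notin[\tau_0\mu_2,\tau_0\mu_1].
$$

*For $\beta$ in this interval, $\|u\|_2/\|v\|_2$ is bounded over all positive $H^1$ solutions.*

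The new part is nonexistence on the whole closed interval. In particular, the endpoint $\beta=\tau_0\mu_2$ must be removed from the existence statement in [4]. When $\mu_1=\mu_2$, exactly one value of $\beta$ is exceptional. For this reason we also prove the existence part independently.

**Theorem 3.** *Let $(b_{ij})$ be a symmetric $k\times k$ matrix with positive entries such that $\sum_{j\ne i}b_{ij}/b_{jj}\le1/120$ for all $i$. Then*

$$
-\Delta u_i+\lambda_iu_i=\sum_jb_{ij}u_j^2u_i\quad\text{in }\mathbb R^3\tag{1.2}
$$

*has a positive solution for all masses.*

The constant in Theorem 3 is not optimized. When some masses are omitted, we do not determine the exact set of attained masses.

### Method

Our compactness step follows a scheme also used by Bartsch, Li and Zou [3, Proposition 2.1, Theorem 1.2(c)], who studied ground states of a Sobolev-critical system. Once no component vanishes, a Liouville theorem makes the multipliers positive, and then no mass is lost. Whether a component can vanish depends on how its coupling exponent compares with $2$.

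We apply this scheme to all solutions along a homotopy, rather than to a minimizing sequence. No energy level is then available to give bounds. We replace it by a moment estimate independent of the coefficients (Lemma 2.2). Degree theory was applied to normalized solutions in other ways in [4, 9].

## 2. A priori estimates

For $I\subset\{1,\dots,k\}$ let $|u_I|^2=\sum_{i\in I}u_i^2$. A *potential* is a finite sum $F=\sum_\alpha F_\alpha$ on $[0,\infty)^k$. Each term is a nonnegative multiple of $|u_I|^s$, or of $u_i^ru_j^{r'}$ with $i\ne j$ and $r,r'>1$. Its degree $s_\alpha$ lies in $(2+4/N,2^*)$. We call $F$ *admissible with constant $c_0>0$* if:

* $\partial_i\partial_jF>0$ on $(0,\infty)^k$ for $i\ne j$;
* for each $i$ there is $\alpha$ with $F(u)\ge c_0u_i^{s_\alpha}$.

With $f_i=\partial_iF$, consider

$$
-\Delta u_i+\lambda_iu_i=f_i(u),\qquad 0<u_i\in H^1(\mathbb R^N),\qquad \|u_i\|_2^2=a_i.\tag{2.1}
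$$

Problem (P) has this form. In this section $F$ is admissible and $(\lambda,u)$ solves (2.1). By the usual subcritical bootstrap, $u$ is smooth and bounded, and tends to zero at infinity.

Put $V_i=f_i(u)/u_i$ and $q_i(\varphi)=\int(|\nabla\varphi|^2+\lambda_i\varphi^2)$. For Lipschitz $\eta$ with compact support,

$$
q_i(\eta u_i)=\int u_i^2|\nabla\eta|^2+\int\eta^2u_if_i(u).\tag{2.2}
$$

Taking $\eta=\varphi/u_i$ and using density, we get

$$
\int V_i\varphi^2\le q_i(\varphi)\qquad(\varphi\in H^1).\tag{2.3}
$$

Hence $\lambda_i\ge0$. For $N\le4$, a nonnegative superharmonic function in $L^2(\mathbb R^N)$ is zero [11, Lemma A.2]. Thus $\lambda_i>0$ when $N\le4$.

Symmetry for cooperative systems is classical [5]. We give a proof because $f$ need not be Lipschitz and $\lambda_i$ may be zero.

**Lemma 2.1.** *After a common translation, all $u_i$ are radial, with $u_i'<0$ away from the origin.*

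*Proof.* Let $u^\xi$ be the reflection of $u$ in $\{x_1=\xi\}$, and set $w_i=(u_i-u_i^\xi)^+\mathbf 1_{\{x_1>\xi\}}$. We claim that on $\{w_i>0\}$,

$$
f_i(u)-f_i(u^\xi)\le\theta V_i^\xi w_i+W|w|,\qquad W=C\sum_\alpha|u|^{s_\alpha-2},\tag{2.4}
$$

with $0\le\theta<1$. For a term $u_i^{r-1}u_j^{r'}$ with $r<2$, concavity bounds the difference by

$$
(r-1)(u_i^\xi)^{r-2}(u_j^\xi)^{r'}w_i+r'u_i^{r-1}u_j^{r'-1}w_j .
$$

Every other term $g$ of $f_i$ is nondecreasing in each variable and satisfies $|\nabla g(z)|\le C|z|^{s_\alpha-2}$. So $g(u)-g(u^\xi)\le g(u)-g(u-w)\le C|u|^{s_\alpha-2}|w|$. This proves (2.4).

Let $m=N/2$ if $N\ge3$, and $m=2$ otherwise. Then $W\in L^m$, since $(s_\alpha-2)m>2$. Test the difference of the equations with $w_i$, and use (2.3) for $u^\xi$ and Sobolev's inequality:

$$
(1-\theta)\sum_iq_i(w_i)\le C\|W\|_{L^m(\{w\ne0\})}\sum_iq_i(w_i).\tag{2.5}
$$

Hence $w=0$ for large $\xi$. Let $\bar\xi$ be the least number such that $w=0$ for all $\xi\ge\bar\xi$. It is finite because $u$ is positive and decays.

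On $\{x_1>\bar\xi\}$ we have $(-\Delta+\lambda_i)(u_i^{\bar\xi}-u_i)\ge0$, and $f_i$ is strictly increasing in each $u_j$ with $j\ne i$. By the strong maximum principle, either $u^{\bar\xi}\equiv u$, or $u_i^{\bar\xi}>u_i$ there for every $i$. In the second case $\mathbf 1_{\{w\ne0\}}\to0$ a.e. as $\xi\uparrow\bar\xi$. Then (2.5) contradicts the minimality of $\bar\xi$.

Thus $u$ is symmetric about $\{x_1=\bar\xi\}$. Hopf's lemma gives $\partial_1u_i<0$ for $x_1>\bar\xi$. The same argument applies in every direction. ∎

The next lemma uses positivity of the linearization in the first angular sector (see [6], and [7] for a system). We test it with multiples of $u$, as in the theory of stable solutions [8].

**Lemma 2.2.** *Let $\eta_i\ge0$ be Lipschitz and compactly supported, with $\eta_i(0)=0$. Then*

$$
\int\Big(\sum_{i,j}\partial_i\partial_jF(u)\,u_iu_j\eta_i\eta_j-\sum_iu_if_i(u)\eta_i^2\Big)\le\sum_i\int u_i^2\Big(|\nabla\eta_i|^2+\frac{N-1}{|x|^2}\eta_i^2\Big).\tag{2.6}
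$$

*Moreover, with $M=\sum_ia_i$,*

$$
\sum_i\lambda_i\int|x|^2u_i^2\le\Big(1+\frac{N^2}4\Big)M.\tag{2.7}
$$

*Proof.* Away from the origin, $y_i=-u_i'>0$ satisfies

$$
-\Delta y_i+\Big(\lambda_i+\frac{N-1}{|x|^2}\Big)y_i=\sum_j\partial_i\partial_jF(u)\,y_j .
$$

Let the $\varphi_i$ be Lipschitz with compact support in $\mathbb R^N\setminus\{0\}$. Multiply by $\varphi_i^2/y_i$, integrate and sum. We use $\nabla y_i\cdot\nabla(\varphi_i^2/y_i)\le|\nabla\varphi_i|^2$ and $\frac{y_j}{y_i}\varphi_i^2+\frac{y_i}{y_j}\varphi_j^2\ge2\varphi_i\varphi_j$ to obtain

$$
\int\sum_{i,j}\partial_i\partial_jF(u)\varphi_i\varphi_j\le\sum_i\Big(q_i(\varphi_i)+(N-1)\int\frac{\varphi_i^2}{|x|^2}\Big).
$$

Take $\varphi_i=(\eta_i-\delta)^+u_i$, use (2.2), and let $\delta\downarrow0$. This gives (2.6).

Now take all $\eta_i$ equal to $\eta=\min\{|x|,(R-|x|)^+\}$. By homogeneity, (2.6) yields

$$
\sum_\alpha s_\alpha(s_\alpha-2)\int\eta^2F_\alpha(u)\le NM .
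$$

Since $s_\alpha-2>4/N$, identity (2.2) gives

$$
\sum_i\lambda_i\int\eta^2u_i^2\le M+\sum_\alpha s_\alpha\int\eta^2F_\alpha(u)\le M+\frac{N^2}4M .
$$

Let $R\to\infty$. ∎

By (2.7), there is $A$, depending only on $N$ and the masses, such that

$$
\int_{|x|\le A/\sqrt{\lambda_i}}u_i^2\ge\frac{a_i}2\qquad\text{whenever }\lambda_i>0.\tag{2.8}
$$

**Lemma 2.3.** *We have $\sum_i\lambda_i+\|\nabla u\|_2^2+\int F(u)\le C$, where $C$ depends only on $N$, the degrees, the masses and $c_0$.*

*Proof.* Put $\gamma_\alpha=N(s_\alpha-2)/2\in(2,s_\alpha)$. The Nehari and Pohozaev identities give

$$
\|\nabla u\|_2^2=\sum_\alpha\gamma_\alpha\int F_\alpha(u),\qquad \sum_i\lambda_ia_i=\sum_\alpha(s_\alpha-\gamma_\alpha)\int F_\alpha(u).\tag{2.9}
$$

So it suffices to bound the largest multiplier $\lambda_i$. By admissibility, (2.8) and Hölder's inequality, for some $\alpha$,

$$
C\lambda_i\ge\int F(u)\ge c_0\int u_i^{s_\alpha}\ge c\lambda_i^{\gamma_\alpha/2}.
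$$

Since $\gamma_\alpha>2$, this bounds $\lambda_i$. ∎

## 3. Which components can vanish

Consider a sequence of radial solutions of (2.1). The masses, the form of the terms and the constant $c_0$ are fixed. The coefficients may vary and need not be bounded. We suppress the sequence index.

By Lemma 2.3, along a subsequence, $\lambda\to\bar\lambda$ and $u\rightharpoonup\bar u$ in $H^1$. Monotonicity gives $u_i\le C|x|^{-N/2}$. Hence $u\to\bar u$ in $L^s$ for $2<s<2^*$, and locally uniformly away from the origin. For $N=1$ the convergence is uniform.

We say that $i$ *vanishes* if $\bar u_i=0$. By (2.8) and the Liouville theorem,

$$
i\text{ vanishes}\ \Longrightarrow\ \bar\lambda_i=0,\qquad\text{with equivalence if }N\le4.\tag{3.1}
$$

**Lemma 3.1.** *Suppose $f_i(u)\ge b\,u_i^{r_{ij}-1}u_j^{r_{ji}}$, where $b$ may vary along the sequence. Assume either*

*(a) $j\to i$ and $\inf b>0$, or*

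*(b) $r_{ij}\le r_*$ and $b\to\infty$.*

*If $j$ does not vanish, then neither does $i$.*

*Proof.* Write $r=r_{ij}$ and suppose that $i$ vanishes, so $\lambda_i\to0$. There are $\rho,c>0$ such that eventually $u_j\ge c$ on $B_{2\rho}$.

Let $r\le2$. On $B_{2\rho}\setminus B_\rho$ we have $V_i\ge cb\,u_i(\rho)^{r-2}$, and $u_i(\rho)\to0$. For any $\varphi\in C_c^\infty$ equal to $1$ on $B_{2\rho}$, (2.3) gives

$$
\limsup b\,u_i(\rho)^{r-2}\le C\|\nabla\varphi\|_2^2 .
$$

The left side is infinite if $r<2$ or $b\to\infty$. The remaining case is $r=2$ and $N\le2$. There the left side is positive, while the right side can be made arbitrarily small. In each case we have a contradiction.

Let $r>2$, so that $N=1$ and $r\le4$. Put $\kappa=\sqrt{\lambda_i}\to0$ and $\varepsilon=u_i(0)\to0$. The maximum principle gives $u_i\ge\varepsilon e^{-\kappa|x|}$, so $V_i\ge cb\varepsilon^{r-2}$ on $B_\rho$. Testing (2.3) with $e^{-\kappa|x|}$ gives $b\varepsilon^{r-2}\le C\kappa$. By (2.8), $\kappa\le C\varepsilon^2$. Thus $b\le C\varepsilon^{4-r}$, contradicting both (a) and (b). ∎

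For a nonempty set $Z$ of indices, put $K_Z=\sum_{i\in Z}\|\nabla u_i\|_2^2>0$. Let $E_Z$ be the contribution to $\sum_{i\in Z}\int u_if_i(u)$ of the terms that also involve an index outside $Z$.

**Lemma 3.2.** *Suppose all indices in $Z$ vanish, and the terms involving only indices in $Z$ have bounded coefficients. Then $\liminf E_Z/K_Z\ge1$.*

*Proof.* For $i\in Z$, the quantity $T=\int u_i^{s_\alpha}$ tends to zero. The Gagliardo–Nirenberg inequality gives $T\le CK_Z^{\gamma_\alpha/2}$. Hence $T\le CT^{1-2/\gamma_\alpha}K_Z=o(K_Z)$. Testing the equations with $u_i$ and using $\lambda_i\ge0$, we get $K_Z\le o(K_Z)+E_Z$. ∎

**Lemma 3.3.** *If there is no arrow $j\to i$, then*

$$
\int u_i^{r_{ij}}u_j^{r_{ji}}\le C\|\nabla u_i\|_2^{\gamma}\,\|u_j\|_q^{r_{ji}}
$$

*for some $q\in(2,2^*)$ and $\gamma\ge2$, with $\gamma>2$ if $r_{ij}>r_*$. Here $C$ depends only on $N$, the exponents and $a_i$.*

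*Proof.* Write $r=r_{ij}$, $r'=r_{ji}$, $\sigma=2/r_*$ and $\Gamma=N(r+r'-2)/2$. Then $2<\Gamma<\sigma(r+r')$.

If $r>r_*$, choose $\gamma>2$ slightly below $\min\{\sigma r,\Gamma\}$. If $r=r_*$, then $N\ne2$ and we choose $\gamma=2=\sigma r$. In both cases $0<\Gamma-\gamma<\sigma r'$. Define $l$ and $q$ by

$$
\gamma=Nr\Big(\frac12-\frac1l\Big),\qquad\Gamma-\gamma=Nr'\Big(\frac12-\frac1q\Big).
$$

Then $r/l+r'/q=1$ and $2<q<2^*$. Also $2<l\le2^*$, with equality only if $N\ne2$. Apply Hölder's inequality and $\|u_i\|_l^r\le C\|u_i\|_2^{r-\gamma}\|\nabla u_i\|_2^\gamma$. ∎

## 4. A continuation principle

We use the following facts [6, 13]. For $c,\omega>0$ and $2<p<2^*$, the equation $-\Delta Q+\omega Q=cQ^{p-1}$ has a unique positive radial $H^1$ solution, and it decays exponentially. The operator $L_+=-\Delta+\omega-c(p-1)Q^{p-2}$ has Morse index one and is invertible on radial functions. By scaling, $\|Q\|_2^2$ is a constant times $\omega^{2/(p-2)-N/2}$.

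**Proposition 4.1.** *Let $N\le4$ and fix the masses. Let $F^t$, $t\in[0,1]$, be potentials whose coefficients depend continuously on $t$. Assume:*

1. *$F^t$ is admissible for $t>0$, with a fixed constant $c_0$.*
2. *$F^0=\sum_Ic_I|u_I|^p/p$, where the sets $I$ partition $\{1,\dots,k\}$, $c_I>0$ and $2+4/N<p<2^*$.*
3. *No index vanishes along any sequence of solutions with parameters $t_n\in(0,1]$.*

*Then (2.1) has a solution for $F^1$.*

*Proof.* **The map.** Let $X_d$ be the Banach space of continuous radial maps $u:\mathbb R^N\to\mathbb R^k$ with $\sup(1+|x|)^d|u|<\infty$. Take $d=(N+2)/2$, so that $X_d\subset L^2$. On $(0,\infty)^k\times X_d$ define

$$
\Phi_t(\lambda,u)=\Big(\|u_i\|_2^2-a_i,\ \ u_i-(-\Delta+\lambda_i)^{-1}f_i^t(u^+)\Big)_{i=1}^k .
$$

By homogeneity, $(t,u)\mapsto f^t(u^+)$ is continuous into $X_{d'}$ and bounded on bounded sets, where $d'=d(\min s_\alpha-1)>d$. The resolvent is convolution with an integrable, exponentially decaying kernel. It maps bounded subsets of $X_{d'}$ to bounded equicontinuous subsets of $X_{d'}$, and these are precompact in $X_d$.

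Thus $\Phi_t$ is a compact perturbation of the identity when $\lambda$ stays in a compact set. Its zeros are exactly the solutions of (2.1) that lie in $X_d$.

**Bounds.** For $t>0$, Lemma 2.3, assumption 3 and (3.1) give $c\le\lambda_i\le C$ at all zeros. The $H^1$ bound gives a uniform $L^\infty$ bound. By (2.7) and monotonicity, $u_i(x)^2\le C|x|^{-N-2}$. So these zeros are bounded in $X_d$.

**The zero at $t=0$.** For $i\in I$, the $u_i$ are positive $L^2$ eigenfunctions of the same operator $-\Delta-c_I|u_I|^{p-2}$. They are therefore proportional and have a common multiplier $\omega$. Hence

$$
u_i=e_iQ,\qquad e_i=\Big(a_i\Big/\sum_{j\in I}a_j\Big)^{1/2}.
$$

Here $Q$ is the scalar solution above, and $\omega$ is determined by $\|Q\|_2^2=\sum_{j\in I}a_j$. So $\Phi_0$ has exactly one zero.

The map $z\mapsto|z^+|^{p-2}z^+$ is homogeneous and is smooth near the ray through $e=(e_i)_{i\in I}$. Since $p>3$, its first-order Taylor remainder at points of this ray is $O((|z|+|h|)^{p-3}|h|^2)$. Thus $\Phi_0$ is Fréchet differentiable at its zero.

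Let $(\ell,h)$ lie in the kernel of the derivative. Fix $I$, and put $H=\sum_{i\in I}e_ih_i$ and $L_-=-\Delta+\omega-c_IQ^{p-2}$. Then

$$
L_-h_i-c_I(p-2)Q^{p-2}e_iH=-\ell_ie_iQ,\qquad\int Qh_i=0\qquad(i\in I).
$$

Multiplying by $e_i$ and summing gives $L_+H=-\bar\ell Q$, where $\bar\ell=\sum_{i\in I}\ell_ie_i^2$. So $H=\bar\ell\,\partial_\omega Q$. Since $\int QH=0$ and $\partial_\omega\|Q\|_2^2\ne0$, we get $H=0$.

Now $L_-h_i=-\ell_ie_iQ$, and $\ker L_-=\mathbb RQ$. Pairing with $Q$ gives $\ell_i=0$, and then $h_i=0$. The zero is therefore nondegenerate, and its Leray–Schauder index is $\pm1$.

Apply homotopy invariance on a set $\{c'<\lambda_i<C',\ \|u\|_{X_d}<C'\}$ containing all zeros. It gives a zero of $\Phi_1$. ∎

## 5. Proof of Theorem 1

### Sufficiency

Assume $N\le4$ and (C). Every arrow has a return path, so reachability is an equivalence relation. If $i$ and $j$ lie in different classes, then $r_{ij}>r_*$.

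Let $F$ be the potential of (P), fix $p\in(2+4/N,2^*)$, and set

$$
F^t=tF+\frac{1-t}p\sum_{\text{classes }I}|u_I|^p .
$$

Assumptions 1 and 2 of Proposition 4.1 hold. To check assumption 3, take a sequence as in Section 3 with $t_n\to\bar t$, and fix a class $I$.

Suppose all indices in $I$ vanish. Hölder's inequality gives $E_I\to0$. Lemmas 2.3 and 3.3 give $E_I\le CK_I^{1+\delta}$ for some $\delta>0$. Hence $E_I=o(K_I)$, contradicting Lemma 3.2. So some $j\in I$ does not vanish.

If $\bar t>0$, apply Lemma 3.1(a) along directed paths from $j$. It shows that no index in $I$ vanishes.

If $\bar t=0$, then $-\Delta\bar u_j+\bar\lambda_j\bar u_j=|\bar u_I|^{p-2}\bar u_j$, and $\bar\lambda_j>0$ by (3.1). For $i\in I$ we have $V_i\ge(1-t_n)|u_I|^{p-2}$. Taking $\varphi=\bar u_j$ in (2.3) and passing to the limit gives $\bar\lambda_i\ge\bar\lambda_j>0$. By (3.1), $i$ does not vanish.

Proposition 4.1 now gives a solution of (P).

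### Necessity for $N\le4$

Fix any masses. Suppose $r_{ij}\le r_*$ and there is no path from $i$ to $j$. Let $S$ consist of $i$ and all indices reachable from it, so $j\notin S$. Choose

$$
\mu_m=e^n\ \ (m\in S),\qquad\mu_m=1\ \ (m\notin S),\qquad\beta_{ij}=n,
$$

and let all other couplings equal $\delta>0$. We show that for a small fixed $\delta$, there is no solution when $n$ is large.

Suppose solutions exist along a sequence $n\to\infty$. The bound in Lemma 2.3 is independent of $n$ and $\delta$. In particular $\|u_i\|_{p_i}^{p_i}\le Ce^{-n}$, so $i$ vanishes. By interpolation, $\|u_i\|_q$ decays exponentially in $n$ for every $q\in(2,2^*)$.

Let $Z$ be the set of vanishing indices outside $S$. By Lemma 3.1(b), $j\in Z$. No arrow enters $Z$ from $S$, by the definition of $S$. No arrow enters $Z$ from a nonvanishing index, by Lemma 3.1(a). Lemma 3.3 therefore applies to every term of $E_Z$, and gives

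$$
E_Z\le C\big(\delta+n\|u_i\|_q^{r_{ij}}\big)K_Z=(C\delta+o(1))K_Z .
$$

Here $C$ is independent of $n$, $\delta$ and $Z$. If $C\delta<1$, this contradicts Lemma 3.2.

### Necessity for $N\ge5$

Since $r_{12}+r_{21}<2^*<4$, there is an arrow $j\to i$. Fix the masses, the couplings and $\mu_j$, and put $\mu_m=n$ for $m\ne j$. Suppose solutions exist along a sequence $n\to\infty$.

By Lemma 2.3, every $m\ne j$ vanishes. By Lemma 3.1(a), $j$ vanishes too. Thus $u\to0$ in $L^s$ for $2<s<2^*$.

Let $q=2N/(N+4)>1$. Then $2<q(s_\alpha-1)<2^*$ for every degree $s_\alpha$. The coefficients in $f_j$ are fixed, so $\|f_j(u)\|_q\to0$. Since $\lambda_j\ge0$, Plancherel's theorem and the Hardy–Littlewood–Sobolev inequality give

$$
\sqrt{a_j}=\|u_j\|_2\le\|(-\Delta)^{-1}f_j(u)\|_2\le C\|f_j(u)\|_q\to0 .
$$

This contradiction completes the proof. ∎

## 6. Cubic systems

From now on $N=3$ and $r=|x|$. System (1.2) is invariant under $u\mapsto Ru(R\,\cdot)$, $\lambda\mapsto R^2\lambda$. This scaling preserves ratios of masses.

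**Lemma 6.1.** *Every positive radial $H^1$ solution of (1.2), for any symmetric matrix $(b_{ij})$ with positive entries, satisfies $b_{ii}u_i^2\le\sqrt{858}\,r^{-2}$.*

*Proof.* In (2.6) take $\eta_i=\zeta^2$ with $\zeta=r(1-r)^+$, and $\eta_j=0$ for $j\ne i$. This gives

$$
b_{ii}\int u_i^4\zeta^4\le\int u_i^2\zeta^2\big(2\zeta'^2+\zeta^2/r^2\big).
$$

By the Cauchy–Schwarz inequality and monotonicity,

$$
b_{ii}^2u_i(1)^4\int_0^1r^6(1-r)^4\,dr\le\int_0^1(3-10r+9r^2)^2r^2\,dr .
$$

The integrals equal $1/2310$ and $13/35$. So $b_{ii}^2u_i(1)^4\le858$. Rescaling gives the claim. ∎

### Proof of Theorem 3

Multiply the off-diagonal entries by $t\in[0,1]$. By Lemma 6.1 and Hardy's inequality,

$$
E_{\{i\}}\le4\sqrt{858}\sum_{j\ne i}\frac{b_{ij}}{b_{jj}}\,K_{\{i\}}\le\frac{\sqrt{858}}{30}K_{\{i\}} .
$$

Since $\sqrt{858}<30$, Lemma 3.2 shows that no index vanishes. Apply Proposition 4.1. ∎

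### Proof of Theorem 2: existence

Take a sequence of solutions of (1.1) with fixed masses and with coefficients converging to $(\bar\mu_1,\bar\mu_2,\bar\beta)$, where $\bar\mu_i>0$. By Lemma 3.2, the two components cannot both vanish.

Suppose $v$ vanishes. Then $\bar u$ is a rescaling of $U/\sqrt{\bar\mu_1}$, we have $\lambda_2\to0$, and $V_2\to\bar\beta\bar u^2$ in $L^{3/2}$. Passing to the limit in (2.3) gives $\bar\beta\le\tau_0\bar\mu_1$. On the other hand,

$$
\|\nabla v\|_2^2\le\int V_2v^2\le\Big(\frac{\bar\beta}{\tau_0\bar\mu_1}+o(1)\Big)\|\nabla v\|_2^2 .
$$

So $\bar\beta=\tau_0\bar\mu_1$. Likewise, if $u$ vanishes then $\bar\beta=\tau_0\bar\mu_2$.

If $\beta<\tau_0\mu_2$, join $(\mu_1,\mu_2,0)$ to $(\mu_1,\mu_2,\beta)$ by a segment. If $\beta>\tau_0\mu_1$, start the segment at $(1,1,1)$, whose potential is $(u^2+v^2)^2/4$. Each segment avoids both equalities, so Proposition 4.1 applies.

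### Proof of Theorem 2: nonexistence

Let $\tau_0\mu_2\le\beta\le\tau_0\mu_1$. Write $(u_1,u_2)=(u,v)$, $\kappa_i=\sqrt{\lambda_i}$ and $L=-\Delta+1-3U^2$.

By Lemma 6.1, $V_i\le C/r^2$. So there is a fixed $R$ such that $V_i\le\frac34\lambda_i$ for $r\ge R_i:=R/\kappa_i$. The maximum principle gives

$$
r\,u_i(r)\le R_iu_i(R_i)\,e^{-\kappa_i(r-R_i)/2}\qquad(r\ge R_i).\tag{6.1}
$$

Together with Lemma 6.1 and (2.9), this yields

$$
\|u_i\|_2^2\le C/\kappa_i,\qquad\|\nabla u\|_2^2+\|\nabla v\|_2^2\le C(\kappa_1+\kappa_2).\tag{6.2}
$$

Suppose $\|u\|_2/\|v\|_2\to\infty$ along a sequence of solutions. We pass to subsequences freely, and distinguish two cases.

**Case 1: $\lambda_2/\lambda_1$ is bounded.** Scale so that $\lambda_1=1$. By (6.2), $u$ and $v$ are bounded in $H^1$. Hence $\|v\|_2\to0$, and $v\to0$ in $L^3\cap L^4$.

Radial compactness and the first equation give $u\to\bar u$ in $H^1$. The limit is nonzero, because $\|u\|_{H^1}^2\le C(\|u\|_4^2+\|v\|_4^2)\|u\|_4^2$. So $\bar u=U/\sqrt{\mu_1}$.

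The difference $w=u-\bar u$ solves $Lw=\beta uv^2+\mu_1(3\bar u+w)w^2$. Invertibility of $L$ gives $\|w\|_{H^1}\le C\|v\|_4^2$. Since $\beta\le\tau_0\mu_1$, we have $\beta\int\bar u^2v^2\le\|\nabla v\|_2^2$. Testing the second equation with $v$ therefore gives

$$
\lambda_2\|v\|_2^2\le\mu_2\|v\|_4^4+\beta\int(u^2-\bar u^2)v^2\le C\|v\|_4^4.\tag{6.3}
$$

Next, $0<v\le(-\Delta)^{-1}(V_2v)$ and $V_2\to\beta\bar u^2$ in $L^{3/2}$. By the Hardy–Littlewood–Sobolev inequality and monotonicity of $v$,

$$
\|v\|_4\le C\|V_2v\|_{12/11}\le C\big(o(1)+\|\bar u^2\|_{L^{3/2}(B_\rho)}\big)\|v\|_4+Cv(\rho).
$$

For a small fixed $\rho$, this gives $\|v\|_4\le Cv(\rho)$.

The maximum principle gives $rv(r)\ge\rho v(\rho)e^{-\kappa_2(r-\rho)}$ for $r\ge\rho$. Hence $v(\rho)^2\le C\kappa_2\|v\|_2^2$, and so $\|v\|_4^4\le C\lambda_2\|v\|_2^4$. With (6.3) this gives $\|v\|_2\ge c>0$, a contradiction.

**Case 2: $\lambda_1/\lambda_2\to0$.** Scale so that $\lambda_2=1$, and write $\kappa=\kappa_1\to0$.

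*Step 1: the limit.* By (6.2), $v$ is bounded in $H^1$ and $u$ is bounded in $L^6$. Thus $u$ is bounded in $H^2_{\rm loc}$. It converges locally uniformly to a radial $\bar u\ge0$ with $-\Delta\bar u\ge\mu_1\bar u^3$.

The function $y=r\bar u$ is nonnegative and concave, hence nondecreasing. Integrating $y''\le-\mu_1y^3/r^2$ from $r$ to $\infty$ gives $y'\ge\mu_1y^3/r$. Since $y$ is bounded by Lemma 6.1, $y=0$. Therefore

$$
\varepsilon:=u(0)=\|u\|_\infty\to0 .
$$

Since $\|v\|_{H^1}^2\le\mu_2\|v\|_4^4+\beta\varepsilon^2\|v\|_2^2$, we get as before that $v\to\bar v=U/\sqrt{\mu_2}$ in $H^1$. In particular $\|u\|_2\to\infty$.

Passing to the limit in (2.3) for $i=1$ gives $\beta\le\tau_0\mu_2$. Only the endpoint $\beta=\tau_0\mu_2$ remains, and there $\beta^2<\mu_1\mu_2$. We will show that $\|u\|_2$ is bounded.

*Step 2: a positive interaction coefficient.* The infimum $\tau_0$ is attained by a positive radial $\phi$, because $D^{1,2}$ embeds compactly in $L^2(U^2dx)$. Normalize $\phi(0)=1$. Then $-\Delta\phi=\beta\bar v^2\phi$, and $\phi$ is comparable to $(1+r)^{-1}$.

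We have $0<u/\varepsilon\le1$. Elliptic estimates and uniqueness for the radial initial value problem give $u/\varepsilon\to\phi$ locally uniformly. The difference $w=v-\bar v$ solves $Lw=\beta u^2v+\mu_2(3\bar v+w)w^2$. So

$$
w/\varepsilon^2\to\frac{\beta}{\sqrt{\mu_2}}\,\chi\quad\text{in }H^1,\qquad\chi:=L^{-1}(U\phi^2).
$$

Consequently,

$$
\varepsilon^{-3}\beta(v^2-\bar v^2)u\phi\to\frac{2\beta^2}{\mu_2}U\phi^2\chi\quad\text{in }L^1(\mathbb R^3).\tag{6.4}
$$

The operator $L$ has Morse index one, and $\langle LU,U\rangle=-2\int U^4<0$. So $L$ is nonnegative on the $L$-orthogonal complement of $U$. Decomposing $\chi$ accordingly gives

$$
\int U\phi^2\chi=\langle L\chi,\chi\rangle\ge\frac{\langle L\chi,U\rangle^2}{\langle LU,U\rangle}=-\frac{(\int U^2\phi^2)^2}{2\int U^4}\ge-\frac12\int\phi^4 .
$$

Therefore

$$
\mu_1\int\phi^4+\frac{2\beta^2}{\mu_2}\int U\phi^2\chi\ge\Big(\mu_1-\frac{\beta^2}{\mu_2}\Big)\int\phi^4>0.\tag{6.5}
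$$

Put $g=\mu_1u^2+\beta(v^2-\bar v^2)$. The function $\varepsilon^{-3}u^3\phi$ is nonnegative and converges locally uniformly to $\phi^4$. By (6.4) and (6.5), there are $R_0\ge1$ and $c>0$ such that eventually

$$
\int_{B_r}gu\phi\ge c\varepsilon^3\qquad\text{for all }r\ge R_0.\tag{6.6}
$$

*Step 3: the mass bound.* Let $h=u/\phi$. Green's identity gives

$$
4\pi r^2\phi^2h'(r)=\int_{B_r}(\kappa^2-g)u\phi.\tag{6.7}
$$

We have $h\le C\varepsilon$ on $[0,R_0]$. For $R_0\le r\le R/\kappa$, (6.6) and (6.7) give

$$
h'(r)\le C\kappa^2\int_0^rh\le C\kappa\max_{[0,r]}h .
$$

By Gronwall's inequality, $h\le C\varepsilon$ on $[0,R/\kappa]$. Together with (6.1), this gives

$$
u\le C\varepsilon\,\frac{e^{-\kappa r/2}}r\qquad(r>0).\tag{6.8}
$$

As $r\to\infty$, the right side of (6.7) converges. Its limit is zero, since $h\to0$ and $r^2\phi^2$ is comparable to $1$. By (6.6) and (6.8),

$$
c\varepsilon^3\le\int gu\phi=\kappa^2\int u\phi\le C\kappa\varepsilon .
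$$

Thus $\varepsilon^2\le C\kappa$, and (6.8) gives $\|u\|_2^2\le C\varepsilon^2/\kappa\le C$. This contradicts $\|u\|_2\to\infty$ and proves Theorem 2. ∎
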